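\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sico}{\mathrm{sc}}

\begin{document}

\title[Reduction of structure in prime characteristic]
{Reduction of structure to finite \'etale subgroups\\ in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

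\begin{abstract}
Let $G$ be a smooth affine algebraic group over an algebraically closed field of characteristic $p>0$.
We determine when $G$ has a finite \'etale subgroup from which every $G$-torsor over a field is induced.
For connected reductive $G$ this happens if and only if $p$ is not a torsion prime.
As an application, we show that Serre's injectivity question has a positive answer for purely inseparable
extensions, for simple groups of every type, including $E_8$.
\end{abstract}

\subjclass[2020]{20G15, 11E72, 14G17}

\keywords{Torsor, reduction of structure, torsion prime, purely inseparable extension, Serre's question}

\maketitle

\section{Introduction}

Let $G$ be a smooth affine algebraic group over an algebraically closed field $F$.
Recall that $G$ \emph{admits reduction of structure} to a subgroup scheme $S$ if the map
\[ H^1(K,S)\longrightarrow H^1(K,G) \]
is onto for all fields $K\supset F$. The best case is that of a finite \'etale $S$, that is,
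of a finite subgroup of $G(F)$. Every $G$-torsor over $K$ is then given by a homomorphism from the
absolute Galois group of $K$ to one fixed finite group. For example, if the characteristic is not $2$,
then diagonalization of quadratic forms gives a reduction of structure from $\mathrm{O}_n$ to $(\ZZ/2\ZZ)^n$.

V.~Chernousov, P.~Gille and Z.~Reichstein~\cite{cgr1} proved that in characteristic $0$ every $G$ admits
reduction of structure to a finite subgroup. In characteristic $p>0$ they proved the same for reductive $G$;
see~\cite{cgr1,cgr2}. Here, however, $S$ is a finite group scheme, and their construction guarantees that it is
\'etale only when $p$ is prime to the order of the Weyl group. Z.~Reichstein and A.~Vistoli~\cite[Corollary 5]{rv}
showed that no \'etale $S$ exists if $G$ is connected reductive and $p$ is a torsion prime for $G$.
These results leave open the non-torsion primes that divide the order of the Weyl group. Examples are $p=7$ for $E_8$,
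$p=5,7$ for $E_7$, and all odd $p\leqslant n/2$ for $\Spin_n$. They also give no criterion for disconnected groups.

Our main result decides every case. We need some notation to state it. Let $G^0$ be the identity component of $G$,
let $\pi=G/G^0$, and let $P$ be a Sylow $p$-subgroup of $\pi$. The quotient $\overline{G}{}^0$ of $G^0$ by its unipotent
radical is reductive. The group $\pi$ acts on the Dynkin diagram of $\overline{G}{}^0$ and on its character lattice
$X^*(\overline{G}{}^0)$. A field is \emph{$p$-closed} if all of its finite extensions have $p$-power degree.

\begin{theorem}\label{thm.main}
Let $G$ be a smooth affine algebraic group over an algebraically closed field $F$ of characteristic $p>0$.
The following conditions are equivalent.

\smallskip
{\rm (a)} $G$ admits reduction of structure to a finite \'etale subgroup.

\smallskip
{\rm (b)} The map $H^1(K,G)\to H^1(L,G)$ is bijective for every purely inseparable extension $L/K$ of fields containing $F$.

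\smallskip
{\rm (c)} The map $H^1(K,G)\to H^1(K,\pi)$ is injective for every $p$-closed field $K\supset F$.

\smallskip
{\rm (d)} All three of the following hold:
\begin{enumerate}
\item[\rm (d1)] $p$ is not a torsion prime for $\overline{G}{}^0$;
\item[\rm (d2)] if an element of $P$ stabilizes a connected component of the Dynkin diagram of $\overline{G}{}^0$,
then it acts trivially on that component;
\item[\rm (d3)] $X^*(\overline{G}{}^0)\otimes\ZZ_p$ has a $\ZZ_p$-basis permuted by $P$.
\end{enumerate}
\end{theorem}

In particular, a connected reductive group admits reduction of structure to a finite \'etale subgroup if and only if
$p$ is not one of its torsion primes. For disconnected groups, neither (d2) nor (d3) can be omitted.
The group $\Spin_8\rtimes\ZZ/3\ZZ$, with $\ZZ/3\ZZ$ acting by triality, violates only (d2) in characteristic $3$.
The group $\mathrm{O}_2=\Gm\rtimes\ZZ/2\ZZ$ violates only (d3) in characteristic $2$.

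Condition (b) is related to a question of J.-P.~Serre~\cite[\S2.4]{serre-pp} on the injectivity of restriction maps
in Galois cohomology. In Section~\ref{sect.application} we settle the purely inseparable case of this question,
for all absolutely almost simple groups over arbitrary fields. We also prove a substitute at the primes that the question excludes.
For instance, two torsors under a $K$-group of type $E_8$ that are isomorphic over the perfect closure of $K$
are already isomorphic over
\[ K^{1/4},\quad K^{1/3},\quad K^{1/5},\quad K \]
for $p=2$, $p=3$, $p=5$ and $p\geqslant7$, respectively. Our method gives no information about separable extensions.

\section{Descent}
\label{sect.descent}

From now on all fields have characteristic $p$. We write $K^s$, $K^{\perf}$ and $\overline K$ for the separable, perfect and
algebraic closures of $K$, and we put $\Gamma_K=\Gal(K^s/K)=\Gal(\overline K/K^{\perf})$. The fixed field in $K^s$ of a Sylow
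pro-$p$-subgroup of $\Gamma_K$ is denoted by $K^{(p)}$. It is $p$-closed, and it is a union of finite extensions of $K$ of degree prime to $p$.
The $p$-primary part of an abelian group $M$ is denoted by $M\{p\}$.

If $z\in Z^1(K,G)$ is a cocycle, then ${}^zG$ is the twist of $G$ by $z$, acting by conjugation.
The map $c\mapsto cz$ induces a bijection $H^1(K,{}^zG)\to H^1(K,G)$. Under this bijection, the image of $H^1(K,{}^zG^0)$ is the fiber of
$H^1(K,G)\to H^1(K,\pi)$ through $[z]$; see~\cite[I.5.3--I.5.5]{serre-gc}.

We will use four results from the literature.

\smallskip
(i) (\cite[Theorem 1]{rv}) Let $S$ be a finite group and $K\supset F$ a $p$-closed field. Every $S$-torsor over $K$ is defined over a subfield
$K_0$ of transcendence degree $\leqslant1$ over $F$.

We may replace $K_0$ by its algebraic closure in $K$. Then $\Gamma_K\to\Gamma_{K_0}$ is surjective, and the
homomorphism $\Gamma_K\to S$ defining the torsor factors through $\Gamma_{K_0}$.

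\smallskip
(ii) (\cite{steinberg}, \cite[\S8.6]{bs}) Let $H$ be a connected reductive group over a field $K$ of dimension $\leqslant1$.
Then $H$ is quasi-split and $H^1(K,H)=\{1\}$.

This applies to fields of transcendence degree $\leqslant1$ over $F$ and to perfect $p$-closed fields;
see~\cite[II.2.2, II.3.1--II.3.3]{serre-gc}.

\smallskip
(iii) (\cite{grothendieck}, \cite{demazure}; see also \cite[Theorem 1.1]{totaro}) Let $H$ be a split connected reductive group over a field.
Then $p$ is a torsion prime for $H$ if and only if $H^1(K,H)\neq\{1\}$ for some $p$-closed extension $K$ of that field.
The torsion primes are the prime divisors of the degree of the simply connected cover $H^{\sico}\to H^{\der}$ of the derived group,
together with $2$ if some simple factor is not of type $A$ or $C$, with $3$ if there is a factor of type $F_4$, $E_6$, $E_7$ or $E_8$,
and with $5$ if there is a factor of type $E_8$.

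\smallskip
(iv) (\cite{merkurjev}, where the orders are tabulated in Appendix B) The Rost invariant of a quasi-split simply connected group
has order $2$ in type ${}^2A_n$, $n\geqslant2$, and order $6$ in type ${}^3D_4$.

By restriction and corestriction, the $p$-primary part of the Rost invariant of a torsor over $K$ survives in $K^{(p)}$.
Hence these groups have nontrivial torsors over some $2$-closed and some $3$-closed field, respectively.

\smallskip
The next proposition is the reason why \'etale subgroups control inseparable extensions.
This use of the Frobenius map is familiar from the theory of $p$-algebras; cf.~\cite[Chapter VII]{albert}.

\begin{proposition}\label{prop.frobenius}
Let $G$ be a smooth affine group over a finite field $k$, and let $S\subset G$ be a finite \'etale $k$-subgroup.
Let $K\supset k$ be a field and $s,s'\in Z^1(K,S)$.

{\rm (a)} If $s$ and $s'$ have the same class in $H^1(K^{\perf},G)$, then they have the same class in $H^1(K,G)$.

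{\rm (b)} Suppose $G^0$ is reductive. If ${}^sG^0$ has a parabolic subgroup of dimension $d$ over $K^{\perf}$, then it has one over $K$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the automorphism $x\mapsto x^{|k|}$ of $\overline K$. It fixes $k$ and commutes with $\Gamma_K$.
Let $X$ be a $k$-scheme of finite type and $x\in X(\overline K)$. If $r$ is sufficiently large and divisible, then $\varphi^r(x)\in X(K^s)$,
and $\varphi^r$ acts trivially on the finite set $S(\overline K)$.

In (a) we are given $g\in G(\overline K)$ such that $s'_\sigma=g^{-1}s_\sigma\,\sigma(g)$ for all $\sigma\in\Gamma_K$.
The same equations hold for $\varphi^r(g)\in G(K^s)$.
In (b), let $X$ be the $k$-scheme of parabolic subgroups of $G^0$ of dimension $d$.
We are given $x\in X(\overline K)$ such that $s_\sigma\cdot\sigma(x)=x$ for all $\sigma$. Again the same equations hold for $\varphi^r(x)\in X(K^s)$.
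\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.proof}

The proof rests on Lemmas~\ref{lem.subgroup}, \ref{lem.primary} and~\ref{lem.special}.
We state them where they are needed and prove them in Sections~\ref{sect.subgroup}, \ref{sect.primary} and~\ref{sect.special}.

We first remove the unipotent radical $U$ of $G$. The successive quotients of the derived series of $U$ are smooth connected commutative
unipotent groups. A twist of such a group by a Galois cocycle over $K$ is split over $K^s$, and hence over $K$ by~\cite[Theorem B.3.4]{cgp}.
Its $H^1$ and $H^2$ therefore vanish. It follows that $H^1(K,G)\to H^1(K,G/U)$ is bijective for all $K\supset F$.
Moreover, every finite subgroup of $(G/U)(F)$ is the image of a finite subgroup of $G(F)$. Indeed, $U(F)$ is a nilpotent torsion group,
hence is locally finite, and so arbitrary lifts of the elements generate a finite group.
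Thus each of (a)--(d) holds for $G$ if and only if it holds for $G/U$, and we may assume that $G^0$ is reductive.

Next we descend $G$ to a finite field. Let us call a smooth affine group $G$ over a finite field $k$ \emph{split} if $G^0$ is reductive
and has a split maximal torus $T$ such that $N(k)\to W(\overline k)$ is surjective. Here $N=N_G(T)$ and $W=N/T$.
In this case $W$ and $\pi$ are constant groups.

Fix a pinning of our $F$-group $G^0$, and let $Z$ be the center of $G^0$. The stabilizer of the pinning in $G(F)$ is an extension of $\pi$ by $Z(F)$.
The quotient of $Z(F)$ by its torsion subgroup is uniquely divisible, so the class of this extension comes from the torsion subgroup.
Hence there is a finite subgroup $E\subset G(F)$ which preserves the pinning and maps onto $\pi$. We have
\[ G\simeq (G^0\rtimes E)/(E\cap G^0). \]
The pinned group $G^0$ and the action of $E$ on it are defined over $\FF_p$. The group $E\cap G^0$ consists of torsion points of the maximal torus,
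and these are rational over a finite field. Thus $G$ is defined over a finite subfield $k\subset F$. After enlarging $k$, we may assume that it is split.

\begin{lemma}\label{lem.subgroup}
Let $G$ be a split group over a finite field $k$. There is a finite \'etale $k$-subgroup $S\subset N$ with the following property.
For any field $K\supset k$, every class in $H^1(K,G)$ has the form $[ts]$, where $s\in Z^1(K,S)$, $t\in Z^1(K,{}^sT)$ and
$[t]\in H^1(K,{}^sT)\{p\}$.
\end{lemma}

\begin{lemma}\label{lem.primary}
In the situation of Lemma~\ref{lem.subgroup}, suppose that $G_{\overline k}$ satisfies {\rm (d)}. Then for every field $K\supset k$ and every
$s\in Z^1(K,S)$, the map $H^1(K,{}^sT)\{p\}\to H^1(K,{}^sG^0)$ is trivial.
\end{lemma}

(d) $\Rightarrow$ (a) and (b). By Lemma~\ref{lem.primary}, the class $[ts]$ in Lemma~\ref{lem.subgroup} equals $[s]$. This proves (a).
Let $L/K$ be purely inseparable. Since $S$ is \'etale, $H^1(K,S)=H^1(L,S)$. Therefore $H^1(K,G)\to H^1(L,G)$ is surjective.
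It is injective by Proposition~\ref{prop.frobenius}(a).

\smallskip
(b) $\Rightarrow$ (c). Let $K$ be $p$-closed. By (ii), two classes in $H^1(K,G)$ with the same image in $H^1(K,\pi)$
become equal over $K^{\perf}$. By (b), they are equal over $K$.

\smallskip
(a) $\Rightarrow$ (c). Suppose that $G$ admits reduction of structure to a finite group $S'\subset G(F)$, and let $K$ be $p$-closed.
Take two classes with the same image in $H^1(K,\pi)$, and represent them by homomorphisms $\rho_1,\rho_2\colon\Gamma_K\to S'$.
Apply (i) to the group $S'\times S'$. We find that $\rho_1$ and $\rho_2$ both factor through a surjection $\Gamma_K\to\Gamma_{K_0}$, where $K_0$ has transcendence degree
$\leqslant1$ over $F$. The induced homomorphisms $\Gamma_{K_0}\to\pi$ are conjugate, because they are conjugate on $\Gamma_K$.
By (ii), $\rho_1$ and $\rho_2$ have the same class in $H^1(K_0,G)$, and hence in $H^1(K,G)$.

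\smallskip
(c) $\Rightarrow$ (d). We claim that
\begin{equation}\label{e.vanishing}
H^1(K,{}^\rho G^0)=\{1\}
\end{equation}
for every $p$-closed field $K\supset F$ and every continuous homomorphism $\rho\colon\Gamma_K\to E$.
By (c), every ${}^\rho G^0$-torsor over $K$ induces the trivial ${}^\rho G$-torsor. It is therefore isomorphic to the fiber of ${}^\rho G\to{}^\rho\pi$ over
some $K$-point. Choose $K_0$ for $\rho$ as in (i). Then ${}^\rho\pi(K)={}^\rho\pi(K_0)$, so this fiber is defined over $K_0$.
It has a $K_0$-point by (ii), and the claim follows.

Let $\Delta$ be a Sylow $p$-subgroup of $E$ mapping onto $P$. Choose a Galois extension $L/K_1$ with group $\Delta$ and with $K_1\supset F$,
and let $H$ be the corresponding twist of $G^0$. Since $\Delta$ preserves a pinning, $H$ is quasi-split.
In view of~\eqref{e.vanishing}, condition (d) follows from the next lemma.

\begin{lemma}\label{lem.special}
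Let $L/K_1$ be a Galois extension whose group $\Delta$ is a finite $p$-group. Let $H$ be a quasi-split connected reductive $K_1$-group which is split by $L$.
Suppose that $H^1(K,H)=\{1\}$ for every $p$-closed field $K\supset K_1$. Then

{\rm (1)} $p$ is not a torsion prime for $H_L$;

{\rm (2)} an element of $\Delta$ that stabilizes a connected component of the Dynkin diagram of $H_L$ acts trivially on it;

{\rm (3)} $X^*(H_L)\otimes\ZZ_p$ has a basis permuted by $\Delta$.
\end{lemma}

\section{Proof of Lemma~\ref{lem.subgroup}}
\label{sect.subgroup}

We follow the construction of Chernousov, Gille and Reichstein~\cite{cgr1}, but carry out only its prime-to-$p$ part.
Let $q=|k|$, let $n$ be the prime-to-$p$ part of $|W|$, and set
\[ m=(q-1)n,\qquad S=T[m]\cdot N(k). \]
Since $m$ is prime to $p$, this is a finite \'etale $k$-subgroup of $N$. We have $T(k)=T[q-1]$. Thus $N(k)\subset S\subset N$ are
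extensions of $W$ by $T[q-1]\subset T[m]\subset T$, respectively.

Let $z\in Z^1(K,G)$. The group ${}^zG^0$ has a maximal torus defined over $K$, and this torus is conjugate to $T$ over $K^s$.
After replacing $z$ by a cohomologous cocycle, we may thus assume that $z\in Z^1(K,N)$.
Let $w\colon\Gamma_K\to W$ be the image of $z$, and let $T'={}^wT$. The torus $T'$ is split by an extension of degree dividing $|W|$,
so $|W|$ kills $H^1(K,T')$.

The obstruction to lifting $w$ to $N(k)$ is a class $o\in H^2(K,T'[q-1])$; see~\cite[I.5.6]{serre-gc}.
Its image in $H^2(K,T')$ vanishes, because $w$ lifts to $N$. Hence $o=\delta_{q-1}(\theta)$ for some $\theta\in H^1(K,T')$.
Here $\delta_j$ denotes the connecting map of the sequence
\[ 1\longrightarrow T'[j]\longrightarrow T'\stackrel{j}{\longrightarrow}T'\longrightarrow1 . \]
Since $\delta_{q-1}$ vanishes on $p$-primary classes, we may assume that $n\theta=0$.
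The image of $o$ in $H^2(K,T'[m])$ is then $\delta_m(n\theta)=0$. Consequently $w$ lifts to a cocycle $s_0\in Z^1(K,S)$.

Now $z=t_0s_0$ for some $t_0\in Z^1(K,T')$. The prime-to-$p$ component of $[t_0]$ is killed by $n$, so it is represented by a cocycle $t_1$
with values in $T'[n]$. The cocycles $s=t_1s_0$ and $t=t_0t_1^{-1}$ have the required properties.
\qed

\section{Proof of Lemma~\ref{lem.primary}}
\label{sect.primary}

We start with two observations on tori.

\begin{lemma}\label{lem.torus}
Let $T$ be a torus over a field $K$.

{\rm (a)} If $X^*(T)\otimes\ZZ_p$ has a basis permuted by $\Gamma_{K^{(p)}}$, then $H^1(K,T)\{p\}=0$.

{\rm (b)} Suppose that $T$ is a maximal torus of a semisimple group whose geometric simple factors all have Coxeter number $h$.
Then $2h$ kills $H^1(K,T)$.
\end{lemma}

\begin{proof}
(a) Restriction to $K^{(p)}$ is injective on $p$-primary classes, so we may assume that $K=K^{(p)}$.
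There is an equivariant isomorphism $X^*(T)\otimes\ZZ_p\simeq\Pi\otimes\ZZ_p$, where $\Pi$ is a permutation lattice.
Choose an equivariant map $X^*(T)\to\Pi$ congruent to it modulo $p$. This map defines an isogeny of degree prime to $p$ from a quasi-trivial torus to $T$.
Such an isogeny induces an isomorphism on $H^1(K,-)\{p\}$, and we conclude by Hilbert's Theorem 90.

(b) Let $\Phi$ be the set of roots of $T$. The endomorphism
\[ x\longmapsto\sum_{\alpha\in\Phi}\langle\alpha,x\rangle\,\alpha^\vee \]
of the cocharacter lattice factors equivariantly through the permutation lattice $\ZZ[\Phi]$. It therefore induces zero on $H^1(K,T)$.
On the span of the coroots of an irreducible component $\Phi_i$ of rank $l$, this endomorphism commutes with the Weyl group, and so is a scalar.
Its trace there is $2|\Phi_i|=2hl$. Hence it is multiplication by $2h$.
\end{proof}

\begin{lemma}\label{lem.simple}
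Let $H$ be an absolutely almost simple simply connected $K$-group which splits over $K^{(p)}$. Suppose that $p$ is not a torsion prime for its split form.
Then $H^1(K,T)\{p\}\to H^1(K,H)$ is trivial for every maximal $K$-torus $T\subset H$.
\end{lemma}

\begin{proof}
Let $\theta\in H^1(K,T)\{p\}$. We go through the cases allowed by (iii). For the descriptions of the groups, see~\cite[\S\S25--26]{kmrt}.

\smallskip
\emph{Types $F_4$, $E_6$, $E_7$, $E_8$.} Here $2h=24$, $24$, $36$, $60$, respectively. All prime divisors of $2h$ are torsion primes, so $\theta=0$ by Lemma~\ref{lem.torus}(b).

\smallskip
\emph{Types $B_n$, $C_n$, $D_n$ with $p$ odd.} Since $H$ splits over $K^{(p)}$, the group $\Gamma_{K^{(p)}}$ acts on $X^*(T)\otimes\ZZ_p=\ZZ_p^n$
through a $p$-subgroup of the Weyl group. Such a subgroup is conjugate into the symmetric group on the $n$ coordinates.
Thus $\theta=0$ by Lemma~\ref{lem.torus}(a).

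\smallskip
\emph{Type $C_n$ with $p=2$.} Here $H=\mathrm{Sp}(A,\sigma)$, where $A$ is a central simple algebra of exponent $\leqslant2$.
An extension of odd degree splits $A$, so $A$ is split. Then $H=\mathrm{Sp}_{2n}$ and $H^1(K,H)=\{1\}$.

\smallskip
\emph{Type $G_2$ with $p$ odd.} Here $H=\Aut(O)$ for an octonion algebra $O$, and $\theta$ defines a second octonion algebra $O'$.
The Weyl group has order $12$. Hence there is an extension $K'/K$ of degree $1$ or $3$ such that $T_{K'}$ is split by an extension of degree dividing $4$.
The class $\theta$ dies over $K'$. By Springer's theorem on extensions of odd degree, the norm forms of $O$ and $O'$ are isometric over $K$. Therefore $O\simeq O'$.

\smallskip
\emph{Type $A_n$.} Here $H$ is the kernel of the reduced norm $\nu\colon\widetilde H\to R$.
In the inner case, $\widetilde H=\GL_1(A)$ and $R=\Gm$. In the outer case, $\widetilde H=\mathrm U(A,\tau)$ for a unitary involution $\tau$,
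and $R$ is the norm one torus of the center of $A$. Write $A=M_l(D)$, where $D$ is a division algebra of degree $d$.
Since $H$ splits over $K^{(p)}$, the integer $d$ is prime to $p$, and the outer case occurs only for odd $p$.

Let $\widetilde T$ be the centralizer of $T$ in $\widetilde H$, so that $\widetilde T/T=R$. Over $K^{(p)}$ it is a maximal torus of $\GL_{n+1}$.
By Lemma~\ref{lem.torus}(a), $\theta$ dies in $H^1(K,\widetilde T)$. Thus $\theta$ is the image of some $r\in R(K)$ under the connecting map.
We have to show that $r\in\nu(\widetilde H(K))$.

Since $\theta$ is $p$-primary, $r^{p^j}\in\nu(\widetilde T(K))$ for some $j$.
On the other hand, $\widetilde H$ contains a diagonal block $\GL_1(D)$ or $\mathrm U(D,\tau_1)$. In the outer case, this is seen by diagonalizing
a hermitian form to which $\tau$ is adjoint. The center of this block is isomorphic to $R$, and $\nu$ restricts to the $d$-th power map on it.
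Hence $r^d\in\nu(\widetilde H(K))$. As $d$ is prime to $p$, we obtain $r\in\nu(\widetilde H(K))$.
\end{proof}

We can now prove Lemma~\ref{lem.primary}. Put $H={}^sG^0$ and $T'={}^sT$, and let $\theta\in H^1(K,T')\{p\}$.
The group $\Gamma_K$ acts on the characters and on the Dynkin diagram of $H$ through the homomorphism $\Gamma_K\to\pi$ induced by $s$.
Over a $p$-closed extension of $K$, the image of this homomorphism is conjugate into $P$.

By (d3) and Lemma~\ref{lem.torus}(a), $\theta$ dies in $H^1(K,H/H^{\der})$. It therefore comes from a $p$-primary class of the torus $T'\cap H^{\der}$.
By (d1), the isogeny $H^{\sico}\to H^{\der}$ has degree prime to $p$. Hence $\theta$ comes from $H^1(K,T^{\sico})\{p\}$, where $T^{\sico}$ is the
preimage of $T'$ in $H^{\sico}$. Write
\[ H^{\sico}=\prod_i R_{K_i/K}(H_i),\qquad T^{\sico}=\prod_i R_{K_i/K}(T_i), \]
where $K_i/K$ is finite and separable, $H_i$ is absolutely almost simple and simply connected, and $T_i$ is a maximal torus of $H_i$.
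By Shapiro's lemma and Lemma~\ref{lem.simple}, it remains to check that $H_i$ splits over $K'=K_i^{(p)}$.

By (ii), $H$ is quasi-split over the perfect closure of $K'$. By Proposition~\ref{prop.frobenius}(b), it is quasi-split over $K'$.
The group $(H_i)_{K'}$ is a direct factor of $H^{\sico}_{K'}$, so it is quasi-split as well. It is of inner type by (d2). Hence it is split.
\qed

\section{Proof of Lemma~\ref{lem.special}}
\label{sect.special}

This lemma is an analogue at $p$ of known results on special groups; see~\cite{huruguen}. The proof of part (3) adapts an argument of
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc for tori~\cite[Proposition 7.4]{cts}.

\smallskip
(1) This is (iii), applied to $H_L$.

\smallskip
(2) Let $T$ be a maximal torus of a Borel $K_1$-subgroup of $H$, and let $T^{\sico}$ be its preimage in $H^{\sico}$.
The Galois group permutes the fundamental weights, so $T^{\sico}$ is quasi-trivial. The torus $T$ acts on $H^{\sico}$ by conjugation,
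and multiplication gives an exact sequence
\[ 1\longrightarrow T^{\sico}\longrightarrow H^{\sico}\rtimes T\longrightarrow H\longrightarrow1 . \]
Thus $H^1(K,H^{\sico}\rtimes T)=\{1\}$ for every $p$-closed field $K\supset K_1$.
The projection $H^{\sico}\rtimes T\to T$ is surjective on $K$-points, so $H^1(K,H^{\sico})=\{1\}$ as well.

Suppose that $g\in\Delta$ stabilizes a component of the Dynkin diagram and acts nontrivially on it.
By (1), either $p=2$ and the component has type $A_n$ with $n\geqslant2$, or $p=3$ and it has type $D_4$.
Over the fixed field of $g$ in $L$, the group $H^{\sico}$ then has a quasi-split direct factor of type ${}^2A_n$ or ${}^3D_4$.
This contradicts (iv).

\smallskip
(3) Put $X=X^*(H_L)$. Choose an exact sequence of $\Delta$-lattices
\begin{equation}\label{e.resolution}
0\longrightarrow C\longrightarrow\Pi\longrightarrow X\longrightarrow0,
\end{equation}
where $\Pi$ is a permutation lattice and $\Pi^{\Delta'}\to X^{\Delta'}$ is surjective for every subgroup $\Delta'\subset\Delta$.
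Then $H^1(\Delta',C)=0$ for all $\Delta'$. Let $Q_0$ be the $K_1$-torus with character lattice $\Pi$.
The map $\Pi\to X$ defines a homomorphism $H\to Q_0$. Together with a faithful representation, it embeds $H$ in $Q=\SL_n\times Q_0$ for some $n$.

Let $Y=Q/H$. By Rosenlicht's lemma, the units of $L[Q]$ are the scalar multiples of characters. Hence $L[Y]^*/L^*=C$.
There is an exact sequence $X^*(Q_L)\to X^*(H_L)\to\Pic(Y_L)\to\Pic(Q_L)$; see~\cite[Proposition 6.10]{sansuc}. It shows that $\Pic(Y_L)=0$.
We obtain an exact sequence of $\Delta$-modules
\[ 0\longrightarrow C\longrightarrow L(Y)^*/L^*\longrightarrow\Div(Y_L)\longrightarrow0 . \]
The module $\Div(Y_L)$ is a direct sum of modules $\ZZ[\Delta/\Delta']$, and $H^1(\Delta',C)=0$. Therefore this sequence splits.
Let $\lambda\colon L(Y)^*/L^*\to C$ be an equivariant retraction.

The generic fiber of $Q\to Y$ is an $H$-torsor over $K_1(Y)$. By hypothesis, it has a point $g$ over a separable extension $K'/K_1(Y)$ of some degree $m$ prime to $p$.
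Set $L'=L\otimes_{K_1}K'$, and consider the equivariant homomorphism
\[ \Pi\longrightarrow C,\qquad \chi\longmapsto\lambda\bigl(N_{L'/L(Y)}\,\chi(g)\bigr). \]
If $\chi\in C$, then $\chi(g)$ is the function on $Y_L$ defined by $\chi$. Our homomorphism thus restricts to multiplication by $m$ on $C$.
Consequently~\eqref{e.resolution} splits after tensoring with $\ZZ_p$, and $X\otimes\ZZ_p$ is a direct summand of $\Pi\otimes\ZZ_p$.
Since $\Delta$ is a $p$-group, the modules $\ZZ_p[\Delta/\Delta']$ are indecomposable. By the Krull--Schmidt theorem, $X\otimes\ZZ_p$ is a direct sum of such modules.

This proves Lemma~\ref{lem.special}, and with it Theorem~\ref{thm.main}.
\qed

\section{An application}
\label{sect.application}

Let $H$ be an absolutely almost simple group over an arbitrary field $K$. Serre~\cite[\S2.2]{serre-pp} attached to $H$ a finite set of primes,
which we denote by $\Sigma(H)$. It consists of the torsion primes of the split simply connected group of the same type, the primes dividing the order of its center,
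and the primes dividing the order of the automorphism group of the Dynkin diagram. For example, $\Sigma(H)=\{2,3,5\}$ in type $E_8$.
He asked~\cite[\S2.4]{serre-pp} whether the map
\[ H^1(K,H)\longrightarrow\prod_i H^1(K_i,H) \]
is injective whenever the $K_i/K$ are finite extensions and no prime in $\Sigma(H)$ divides all of their degrees.
For positive results outside type $E_8$, see~\cite{bl} and~\cite{black}.

Part (a) of the following corollary answers this question for purely inseparable extensions, in all types.
When $p$ is also prime to the order of the Weyl group, one could use the subgroups of~\cite{cgr1,cgr2} in its proof, in place of
Lemmas~\ref{lem.subgroup} and~\ref{lem.primary}.

\begin{corollary}\label{cor.serre}
Let $H$ be an absolutely almost simple group over a field $K$ of characteristic $p>0$, and let $h$ be its Coxeter number.
Set $e=1$ if $p\notin\Sigma(H)$. Otherwise, let $e$ be the largest power of $p$ dividing $2h$.

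{\rm (a)} Two $H$-torsors over $K$ which are isomorphic over $K^{\perf}$ are isomorphic over $K^{1/e}$.
In particular, if $p\notin\Sigma(H)$, then $H^1(K,H)\to H^1(L,H)$ is injective for every purely inseparable extension $L/K$.

{\rm (b)} The Tits index of $H$ over $K^{1/e}$ is the same as over $K^{\perf}$.
In particular, if $p\notin\Sigma(H)$ and $H$ is anisotropic, then $H$ remains anisotropic over every purely inseparable extension.
\end{corollary}

\begin{proof}
Let $H_0$ be the split $\FF_p$-group of which $H$ is a form, and let $A=\Aut(H_0)$. The group $A$ is the semidirect product of the adjoint group of $H_0$
with a group of diagram automorphisms. Choose $z\in Z^1(K,A)$ such that $H={}^zH_0$.

Let $G$ be either $A$ or $H_0\rtimes A$. Then $G$ is split over $\FF_p$ in the sense of Section~\ref{sect.proof}.
Its identity component is semisimple, with simply connected cover $H_0^{\sico}$ or $H_0^{\sico}\times H_0^{\sico}$. Let $S\subset G$ be as in Lemma~\ref{lem.subgroup}.
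We claim that every class in $H^1(K,G)$ agrees over $K^{1/e}$ with the class of some $s\in Z^1(K,S)$.

Write the given class as $[ts]$, as in Lemma~\ref{lem.subgroup}. If $p\notin\Sigma(H)$, then $p$ is not a torsion prime for $G^0$ and does not divide $|G/G^0|$.
Thus $G$ satisfies (d), and $[ts]=[s]$ by Lemma~\ref{lem.primary}. If $p\in\Sigma(H)$, then $e$ kills $[t]$ by Lemma~\ref{lem.torus}(b).
So $t^e$ is the coboundary of some $u\in{}^sT(K^s)$. The $e$-th power map is bijective on ${}^sT(\overline K)$, and hence $t$ is the coboundary of $u^{1/e}$.
This point is rational over $(K^s)^{1/e}$, which is the separable closure of $K^{1/e}$. The claim follows.

\smallskip
(a) After twisting $H$ by one of the two torsors, it suffices to consider a cocycle $c\in Z^1(K,H)$ which becomes trivial over $K^{\perf}$.
Take $G=H_0\rtimes A$. By the claim, there are $s,s'\in Z^1(K,S)$ such that $[z]=[s]$ and $[cz]=[s']$ in $H^1(K^{1/e},G)$.
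Then $[s]=[s']$ over $K^{\perf}$, and hence over $K$ by Proposition~\ref{prop.frobenius}(a).
Thus $c$ has trivial image in $H^1(K^{1/e},{}^zG)$. Now ${}^zG=H\rtimes\Aut(H)$, and the projection to $\Aut(H)$ is surjective on rational points.
Therefore $c$ is trivial in $H^1(K^{1/e},H)$.

\smallskip
(b) Take $G=A$. By the claim, $H$ is isomorphic to ${}^sH_0$ over $K^{1/e}$, for some $s\in Z^1(K,S)$.
The adjoint group of ${}^sH_0$ is ${}^sG^0$. By Proposition~\ref{prop.frobenius}(b), a minimal parabolic $K$-subgroup of this group remains minimal over $K^{\perf}$.
Hence its Tits index is the same over all fields between $K$ and $K^{\perf}$.
\end{proof}

For $H=\PGL_n$ and $p$ odd, the exponent $e$ cannot be lowered. Indeed, the Frobenius map acts on the Brauer group as multiplication by $p$,
so an algebra of exponent $p^a$ is split by $K^{1/p^a}$ but not by $K^{1/p^{a-1}}$.
By Theorem~\ref{thm.main}, the exponent is also optimal for $E_8$ in characteristics $3$ and $5$.
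We do not know whether $K^{1/4}$ can be replaced by $K^{1/2}$ for $E_8$ in characteristic $2$.

\end{document}
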